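# The strength of weak compactness in arbitrary separable Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreuzer showed that weak sequential compactness in $\ell_2$ is instance-wise equivalent to $\Pi^0_2$-comprehension over $\mathsf{RCA}_0$, and has the Weihrauch degree of the double jump. We prove both statements for every infinite-dimensional reflexive space, with no assumption on bases, convexity or the dual. We then give complete invariants for the strength of weak compactness in all computable Banach spaces, under both Weihrauch and computable reducibility. Under computable reducibility, the resulting degrees are order-isomorphic to the lattice of Turing-upward-closed $\Pi^1_1$ classes.

## 1. Introduction

### Setting

A separable real Banach space $X$ is coded, as in [9, II.10], by a countable $\mathbb Q$-vector space $A=\{a_0,a_1,\dots\}$ with a seminorm. The space is *computable* if its code is. A *name* of a point is a sequence in $A$ converging to it in norm at rate $2^{-n}$. To compute a point or a sequence means to compute a name of it.

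For a function $t$, let $\Pi^0_2\text{-CA}(t)$ assert that the set $\{n:\forall a\,\exists b\;t(n,a,b)=0\}$ exists.

For computable $X$, let $\mathsf{wBW}_X$ be the following problem:

> Given a sequence in $X$ with relatively weakly compact range, find a weak cluster point.

For reflexive $X$ the instances are exactly the bounded sequences. In particular, $\mathsf{wBW}_{\mathbb R}$ is the usual Bolzano–Weierstraß problem $\mathsf{BWT}_{\mathbb R}$.

We write $\le_W$ and $\le_{sW}$ for Weihrauch and strong Weihrauch reducibility [1]. *Computable reducibility* is the non-uniform version: $F\le_cG$ if each name $Z$ of an $F$-instance computes a $G$-instance, every solution of which, joined with $Z$, computes a solution of the original instance.

Let $\mathsf J^2$ be the map $Z\mapsto Z''$, which is strongly Weihrauch equivalent to $\lim\circ\lim$. Write $B\gg Z'$ if $B$ has PA degree relative to $Z'$.

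### Previous results

Kreuzer [6] proved the following.

* Over $\mathsf{RCA}_0$, weak sequential compactness in $\ell_2$ is instance-wise equivalent to $\Pi^0_2\text{-CA}$.
* An oracle computes a weak cluster point of each bounded computable sequence in $\ell_2$ if and only if it computes $\emptyset''$.
* $\mathsf{wBW}_{\ell_2}\equiv_{sW}\mathsf J^2$.

Kohlenbach [4] analysed weak compactness in abstract Hilbert spaces. For cluster points of bounded real sequences, the corresponding oracles are those with $B\gg\emptyset'$ (Kreuzer [5]), and $\mathsf{BWT}_{\mathbb R}$ is the jump of weak Kőnig's lemma (Brattka, Gherardi and Marcone [1]). Neumann [8] studied the weak topology effectively in spaces with computable dual, in connection with choice and fixed point problems. I know of no earlier classification of the weak cluster point problem beyond Hilbert space.

### New results

A sequence $(v_k)$ is a *James sequence* if there is $\varepsilon>0$ such that, for all $n$,
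$$\operatorname{dist}\big(\operatorname{conv}\{v_k:k\le n\},\ \operatorname{conv}\{v_k:k>n\}\big)\ge\varepsilon .$$
By James's theorem [2], a Banach space is reflexive if and only if it has no bounded James sequence. In $\mathsf{RCA}_0$ we take this as the definition of reflexivity. We call $X$ *infinite-dimensional* if no finite subset of $A$ has dense span.

**Theorem A.** $\mathsf{RCA}_0$ proves the following for every separable Banach space $X$.

1. From $X$ and a bounded sequence $(x_i)$ one can uniformly compute $t$ such that, if $\Pi^0_2\text{-CA}(t)$ holds, then $(x_i)$ has a James subsequence or a subsequence converging weakly to a point of $X$.
2. If $X$ is infinite-dimensional, then from $X$ and $t$ one can uniformly compute a bounded sequence such that, if it has a weak cluster point, then $\Pi^0_2\text{-CA}(t)$ holds.

Hence in every infinite-dimensional reflexive space, weak sequential compactness is instance-wise equivalent to $\Pi^0_2\text{-CA}$.

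This contains Kreuzer's equivalence, because $\mathsf{RCA}_0$ proves that Hilbert spaces are reflexive in the above sense. Indeed, take a James sequence bounded by $M$ in a Hilbert space. By the parallelogram law and $\Pi^0_1$-induction, every average of $2^s$ consecutive terms has squared norm at most $M^2-s\varepsilon^2/4$. This is impossible for large $s$.

For general spaces, call a sequence a *witness* if it is weakly null but not norm null. Thus $X$ has the Schur property exactly when it has no witness. Put
$$S(X)=\{Z\subseteq\mathbb N: Z\text{ computes a witness in }X\}.$$
Write $X\preceq Y$ if some Turing functional sends every name of a weakly null sequence in $X$ to a name of a weakly null sequence in $Y$, and sends witnesses to witnesses.

**Theorem B.** Let $X,Y$ be nonzero computable Banach spaces.

1. Fix $Z$. The oracles $B$ that compute a solution of each $Z$-computable instance of $\mathsf{wBW}_X$ are exactly those with $B\ge_TZ''$ if $Z\in S(X)$, and exactly those with $B\gg Z'$ if $Z\notin S(X)$.
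2. $\mathsf{wBW}_X\le_W\mathsf{wBW}_Y$ if and only if $X\preceq Y$.
3. $\mathsf{wBW}_X\le_c\mathsf{wBW}_Y$ if and only if $S(X)\subseteq S(Y)$.
4. $\mathsf{BWT}_{\mathbb R}\le_W\mathsf{wBW}_X\le_{sW}\mathsf J^2$. Moreover,
$$\mathsf{wBW}_X\equiv_W\mathsf{BWT}_{\mathbb R}\iff X\text{ has the Schur property},$$
$$\mathsf{wBW}_X\equiv_W\mathsf J^2\iff\mathsf{wBW}_X\equiv_{sW}\mathsf J^2\iff X\text{ has a computable witness}.$$
5. If $X$ is reflexive and infinite-dimensional, then $\mathsf{wBW}_X\equiv_{sW}\mathsf J^2$.

For example, the usual presentations of $c_0$, $L_1[0,1]$ and $C[0,1]$ give $\mathsf J^2$, while $\ell_1$ gives $\mathsf{BWT}_{\mathbb R}$. The last theorem determines the range of the invariant $S$.

**Theorem C.** A class $\mathcal S\subseteq2^{\mathbb N}$ equals $S(X)$ for some nonzero computable Banach space $X$ if and only if $\mathcal S$ is lightface $\Pi^1_1$ and closed upward under $\le_T$.

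Together with Theorem B(3), this gives the order isomorphism stated in the abstract.

## 2. Norming functionals

Sections 2–4 take place in $\mathsf{RCA}_0$. Strict inequalities between reals are $\Sigma^0_1$, so objects satisfying finitely many of them can be found by search. Our recursions iterate such searches, and they are total by $\Sigma^0_1$-induction. Convex combinations have rational coefficients.

The first lemma is a form of Bishop's approximate Hahn–Banach theorem. We include a proof, which makes effective Mazur's theorem on the density of smooth points. The use of derivatives of the norm in constructive Hahn–Banach arguments goes back to Ishihara.

**Lemma 1.** From $X$ one can uniformly compute linear functionals $(f_j)$ such that $|f_j(x)|\le\|x\|$ and $\sup_jf_j(x)=\|x\|$ for all $x\in X$.

*Proof.* For $z\in X$, $a\in A$ and rational $\theta>0$, put
$$D_\theta(z,a)=\frac{\|z+\theta a\|-\|z\|}{\theta}.$$
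By convexity of the norm, $D_\theta(z,a)$ is nondecreasing in $\theta$, and
$$|D_\theta(z,a)|\le\|a\|,\qquad -D_{\theta'}(z,-a)\le D_\theta(z,a)\quad\text{for all }\theta,\theta'>0 .$$

The open sets
$$U_{a,m}=\{z:\exists\theta\ \ D_\theta(z,a)+D_\theta(z,-a)<2^{-m}\}$$
are dense. To see this, telescope:
$$\sum_{l=1}^N\big[D_\theta(z+l\theta a,a)+D_\theta(z+l\theta a,-a)\big]=D_\theta(z+N\theta a,a)-D_\theta(z,a)\le2\|a\|.$$
If $N>2^{m+1}\|a\|$, then $z+l\theta a\in U_{a,m}$ for some $l\le N$, and $\theta$ may be arbitrarily small.

Run the nested-ball proof of the Baire category theorem in each rational ball. This gives a dense sequence $(z_j)$ in $\bigcap_{a,m}U_{a,m}$. Put
$$f_j(a)=\lim_{\theta\downarrow0}D_\theta(z_j,a).$$
Any $\theta$ showing that $z_j\in U_{a,m}$ determines this limit to within $2^{-m}$. So the sequence $(f_j)$ exists and is uniformly computable.

Each $f_j$ is odd and positively homogeneous. It is subadditive because $D_\theta(z,a+b)\le D_{2\theta}(z,a)+D_{2\theta}(z,b)$. Hence it is linear, and it extends to $X$ with $|f_j(x)|\le\|x\|$. Finally,
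$$f_j(a)\ge-D_1(z_j,-a)=\|z_j\|-\|z_j-a\|\ge\|a\|-2\|z_j-a\| ,$$
and $(z_j)$ is dense. ∎

We fix these functionals from now on.

## 3. Proof of Theorem A(1)

**Lemma 2.** Let $(v_k)$ be bounded and have no James subsequence. Let $(c_j)$ be reals with $|f_j(v_k)-c_j|\le2^{-k}$ whenever $j\le k$. Then for each rational $\varepsilon>0$, some convex combination $v$ of the $v_k$ satisfies $|f_j(v)-c_j|\le\varepsilon$ for all $j$.

*Proof.* Suppose not. Then for each convex combination $v$ we can search for an index $j(v)$ with $|f_{j(v)}(v)-c_{j(v)}|>\varepsilon$.

Choose $k_0$ with $2^{-k_0}\le\varepsilon/4$. Given $k_0,\dots,k_n$, a fine grid of coefficients gives a finite $\varepsilon/4$-net $F_n$ in $\operatorname{conv}\{v_{k_0},\dots,v_{k_n}\}$. Choose $k_{n+1}>k_n$ larger than $j(v)$ for all $v\in F_n$.

Let $v\in F_n$, $j=j(v)$ and $w\in\operatorname{conv}\{v_{k_l}:l>n\}$. Then $|f_j(w)-c_j|\le\varepsilon/4$, so $\|v-w\|\ge3\varepsilon/4$. Thus $(v_{k_n})$ is a James sequence with constant $\varepsilon/2$, a contradiction. ∎

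Let $\|x_i\|<M$ for all $i$, with $M$ rational. A *box* $\beta$ is a finite list $I_0,\dots,I_{l-1}$ of rational open intervals. Write $\beta(i)$ for the statement that $f_j(x_i)\in I_j$ for all $j<l$. For $q\in A$ and rational $r>0$, consider the $\Pi^0_2$ formula
$$L(q,r,\beta):\qquad\forall m\ \exists i>m\ \Big[\beta(i)\ \wedge\ \forall j\le m\ \ |f_j(x_i-q)|<r+2^{-m}\Big].$$
Let $t$ code this formula. Assume $\Pi^0_2\text{-CA}(t)$, so that $L$ is a set and may be used as a parameter. Assume also that $(x_i)$ has no James subsequence.

Call $(q,r)$ *large* if $L(q,r,\beta)$ holds for the empty box. The pair $(0,M)$ is large.

**Claim.** If $(q,r)$ is large and $\varepsilon>0$ is rational, then there is a large pair $(q',\varepsilon)$ with $\|q-q'\|\le r+\varepsilon$.

*Proof.* The truth of $L(q,r,\beta)$ is preserved by appending $(-M,M)$ to $\beta$. It is also preserved by replacing a given interval of $\beta$ by a suitable one of its left and right open two-thirds. Indeed, if the two replacements failed at $m_1$ and $m_2$, then $\beta$ would fail at $\max(m_1,m_2)$.

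By recursion in $L$ we therefore obtain successively finer boxes $\beta_k$ with $L(q,r,\beta_k)$, where $\beta_k$ consists of $k+1$ intervals of length at most $2^{-k}$. The nested intervals determine reals $c_j$.

Choose $i_0<i_1<\cdots$ such that $\beta_k(i_k)$ holds and $|f_j(x_{i_k}-q)|<r+2^{-k}$ for $j\le k$. Then
$$|f_j(x_{i_k})-c_j|\le2^{-k}\quad(j\le k),\qquad\qquad|c_j-f_j(q)|\le r\quad(\text{all }j).$$
Apply Lemma 2 with $\varepsilon/2$, and approximate the resulting convex combination by an element of $A$. This gives $q'\in A$ with $|f_j(q')-c_j|\le\varepsilon$ for all $j$. By Lemma 1, $\|q-q'\|\le r+\varepsilon$. For each $m$, the index $i=i_{m+1}$ meets the requirement for $(q',\varepsilon)$ to be large. ∎

A *descent* is a finite or infinite sequence $(q_s)$ in $A$ such that each $(q_s,2^{-s})$ is large and $\|q_s-q_{s+1}\|<2^{1-s}$. By the claim, every finite descent can be extended. Searching with parameter $L$ gives an infinite descent. It converges to a point $x\in X$ with $\|x-q_s\|\le2^{2-s}$.

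Use the largeness of $(q_s,2^{-s})$ with $s=k+3$. It gives arbitrarily large $i$ such that $|f_j(x_i-x)|<6\cdot2^{-s}<2^{-k}$ for all $j\le k$. So we can select a subsequence $(v_k)$ of $(x_i)$ with
$$|f_j(v_k-x)|<2^{-k}\qquad(j\le k).\tag{1}$$

Suppose $(v_k)$ does not converge weakly to $x$. Then there are a functional $g$ bounded by $1$, a rational $\varepsilon>0$ and a further subsequence on which $g(v_k-x)>2\varepsilon$. This subsequence still satisfies (1). Lemma 2 with $c_j=f_j(x)$, together with Lemma 1, gives a convex combination $v$ of its terms with $\|v-x\|\le\varepsilon$. But $g(v-x)\ge2\varepsilon$, a contradiction. This proves Theorem A(1). ∎

## 4. Proof of Theorem A(2)

Let $X$ be infinite-dimensional. Put $\delta=1/3$ and $\eta_m=\delta\,2^{-m-5}$.

**Lemma 3.** One can compute $(w_k)$ in $A$ with $\|w_k\|<1$ and $\|w_k-w_l\|>\delta$ for $k\ne l$.

*Proof.* Start with $w_0=0$ and search for each next term. Suppose that no term can follow $w_0,\dots,w_n$. Then each $a\in A$ with $\|a\|<1$ is within $1/3$ of some $w_l$.

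Fix such an $a$. By $\Sigma^0_1$-induction, for each $s$ there is $b$ in the span of $w_0,\dots,w_n$ with $\|a-b\|<2^{-s}$: in the induction step, approximate $2^s(a-b)$ by some $w_l$. So the span is dense, a contradiction. ∎

The next lemma replaces the orthonormal basis used in [6].

**Lemma 4.** One can compute vectors $u_m$ and functionals $g_m$, all bounded in norm by $2$, such that
$$g_m(u_m)>\delta/2,\qquad|g_m(u_l)|<\eta_m\ \ (l\ne m),\qquad|g_m(a_l)|<\eta_m\ \ (l\le m).$$

*Proof.* By the finite pigeonhole principle, for each $s$ we can find $y_s=w_k-w_l$, with $k\neq l$, such that
$$|f_j(y_s)|<2^{-s}\qquad(j\le s).\tag{2}$$
Choose $\tilde f_s$ among the $f_j$ with $\tilde f_s(y_s)>\delta$. By passing to a subsequence, which preserves (2), arrange that $|\tilde f_{s'}(y_s)|<\delta/2$ whenever $s'<s$.

Suppose $u_l,g_l$ have been chosen for $l<m$, with each $g_l$ a difference of two of the $f_j$. By (2), compute $N$ such that $|g_l(y_s)|<\eta_l$ for all $l<m$ and $s\ge N$. By pigeonhole again, find $N\le s'<s$ such that $\tilde f_s-\tilde f_{s'}$ has absolute value less than $\eta_m$ on each of $a_0,\dots,a_m,u_0,\dots,u_{m-1}$. Put $u_m=y_s$ and $g_m=\tilde f_s-\tilde f_{s'}$. ∎

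We use Kreuzer's counters and his idea of summing them with decreasing weights [6]. For a sentence $\varphi\equiv\forall a\,\exists b\,R(a,b)$ with $R$ decidable from the parameters, put
$$h_\varphi(i)=\max\{k\le i:\forall a<k\ \exists b<i\ R(a,b)\}.$$
This function is nondecreasing. If $\varphi$ is true, it tends to infinity, by $\Sigma^0_1$-collection. If $\varphi$ is false, it is bounded, and hence eventually constant by $\Sigma^0_1$-induction.

Let $\varphi_n$ be $\forall a\,\exists b\;t(n,a,b)=0$. Fix a pairing function with $\langle n,k\rangle\ge\max(n,k)$, and define
$$x_i=\sum_{n\le i}2^{-n-1}\,u_{\langle n,h_{\varphi_n}(i)\rangle}.$$
Then $\|x_i\|\le2$. For $m=\langle n,k\rangle$ and $i\ge n$, Lemma 4 gives
$$|g_m(x_i)|\le\eta_n\ \text{ if }h_{\varphi_n}(i)\ne k,\qquad\qquad g_m(x_i)\ge7\eta_n\ \text{ if }h_{\varphi_n}(i)=k.$$

Let $x$ be a weak cluster point. If $\varphi_n$ is true, then $|g_{\langle n,k\rangle}(x)|\le\eta_n$ for all $k$. If $\varphi_n$ is false, then $g_{\langle n,k\rangle}(x)\ge7\eta_n$ for the final value $k$ of $h_{\varphi_n}$.

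Search for $l(n)$ with $\|x-a_{l(n)}\|<\eta_n$. For $k\ge l(n)$, Lemma 4 gives $|g_{\langle n,k\rangle}(x)|\le3\eta_n$. So the real number
$$\mu_n=\max_{k\le l(n)}g_{\langle n,k\rangle}(x)$$
is at most $\eta_n$ if $\varphi_n$ is true, and at least $7\eta_n$ if $\varphi_n$ is false. Hence $\{n:\varphi_n\}$ exists by $\Delta^0_1$-comprehension. ∎

## 5. Proof of Theorem B

From here on we argue in ordinary mathematics. A sequence is *precompact* if its range is relatively compact in norm. A precompact weakly null sequence is norm null.

A *selector for $Z$* is a function that, given two $\Pi^0_2(Z)$ sentences, returns one of them, and returns a true one whenever at least one is true. Since $\Pi^0_2(Z)=\Pi^0_1(Z')$, a standard characterization of PA degrees says that $B$ computes a selector for $Z$ if and only if $B\gg Z'$.

A selector uniformly computes $Z'$: apply it to a $\Sigma^0_1(Z)$ sentence and its negation. Using disjunctions, it also picks a true sentence from any finite list of $\Pi^0_2(Z)$ sentences that contains one.

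The relativized low basis theorem [3] gives $B\gg Z'$ with $B'\le_TZ''$. Consequently:
$$\text{for every }Z\text{ there is }B\gg Z'\text{ with }B\not\ge_TZ''.\tag{3}$$

A *signal for $Z$* is a binary sequence that is either $0^\omega$ (*silent*) or of the form $0^n1$ followed by $Z''$ (*active*).

**Lemma 5 (extraction).** From an instance $(x_i)$ of $\mathsf{wBW}_X$ one can uniformly compute a weakly null sequence that is a witness if and only if $(x_i)$ is not precompact.

*Proof.* For each pair $b\le k$, search for $i,i'$ with
$$\|x_i-x_{i'}\|>2^{-b},\qquad|f_j(x_i-x_{i'})|<2^{-k}\quad(j\le k).$$
Dovetail these searches. If one succeeds at step $s$, put $y_s=x_i-x_{i'}$ and end that search. Otherwise put $y_s=0$.

Each $k$ is used at most $k+1$ times, so $f_j(y_s)\to0$ for every $j$. The $y_s$ lie in $K-K$, where $K$ is the weak closure of $\{x_i\}$, and $K-K$ is weakly compact. The $f_j$ separate points, so $0$ is the only weak cluster point of $(y_s)$. Hence $(y_s)$ is weakly null.

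If $(x_i)$ is precompact, then so is $(y_s)$, and it is norm null. Otherwise, for some $b$, the sequence $(x_i)$ has infinitely many terms at mutual distances greater than $2^{-b}$. By pigeonhole the search for $(b,k)$ then succeeds for every $k\ge b$, so $(y_s)$ is not norm null. ∎

**Lemma 6 (solving).** Let $(x_i)$ be an instance of $\mathsf{wBW}_X$ computed from $Z$ by a given index. A solution can be computed uniformly from either of the following:

* $Z''$;
* a selector and a signal for $Z$, provided the signal is active whenever $(x_i)$ is not precompact.

In particular, if $(x_i)$ is precompact, every $B\gg Z'$ computes a solution.

*Proof.* A pair $(q,r)$ is large if and only if the closed ball $\bar B(q,r)$ contains a weak cluster point of $(x_i)$. The "if" direction is immediate. Conversely, choose increasing indices $i_m$ as in the definition of largeness, and take a weak cluster point $x$ of $(x_{i_m})$. Then $|f_j(x-q)|\le r$ for all $j$, so $\|x-q\|\le r$.

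The set of weak cluster points is nonempty and norm closed. So every finite descent extends, and every infinite descent converges, at a known rate, to a solution. The statement that $q$ extends a given finite descent is $\Pi^0_2(Z)$. This proves the assertion about $Z''$.

Now suppose we have a selector and a signal. To extend $q_0,\dots,q_{s-1}$, run two searches in parallel. The first waits for a $1$ in the signal and then uses $Z''$. The second uses $Z'$ to look for a finite $F\subseteq A$ with
$$\forall i\quad\min_{q\in F}\|x_i-q\|\le2^{-s}.$$
For such an $F$, the weakly closed set $\bigcup_{q\in F}\bar B(q,2^{-s})$ contains every weak cluster point. If $s>0$, this includes one lying in $\bar B(q_{s-1},2^{1-s})$. Thus some $q\in F$ extends the descent, and the selector finds one.

By hypothesis, at least one of the two searches succeeds. ∎

**Lemma 7 (coding).** Let $Y$ be a nonzero computable Banach space. From $Z$ and a name of a weakly null sequence $y=(y_k)$ in $Y$, one can uniformly compute an instance $\operatorname{Code}(Z,y)$ of $\mathsf{wBW}_Y$ with the following property. From any solution and the name of $y$, one can uniformly compute a selector for $Z$ and a signal for $Z$. The signal is active if and only if $y$ is a witness.

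*Proof.* Replacing $y_k$ by $y_k/\max(1,\|y_k\|)$, assume $\|y_k\|\le1$. Fix a computable unit vector $e$.

For each $b\ge1$, enumerate a finite or infinite list $w^b_0=e,w^b_1,\dots$. Each new entry is found by searching for a term of $y$ at distance greater than $2^{-b}$ from $0$ and from all earlier entries. An infinite list is weakly null, so each set $V^b=\{0\}\cup\{w^b_r\}_r$ is weakly compact.

If $y$ is norm null, all the lists are finite. If all the lists are finite, then $y$ is totally bounded and hence norm null. So $y$ is a witness if and only if some list is infinite.

We define two kinds of *task*. Each consists of a weakly compact set $V$ in the unit ball, a constant strictly below all distances between distinct points of $V$, and a sequence $(v_i)$ in $V$.

* **Task $(b,\varphi)$**, for $b\ge1$ and a $\Pi^0_2(Z)$ sentence $\varphi$. Take $V=V^b$ with constant $2^{-b}$. Let $r_b(i)$ be the last index in list $b$ at stage $i$, and put $v_i=w^b_{\min(h_\varphi(i),r_b(i))}$. If $\varphi$ is true and list $b$ is infinite, then $v_i\to0$ weakly. Otherwise $v_i$ is eventually a nonzero constant.

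* **Task $(\varphi,\psi)$**, for two such sentences. Take $V=\{0,e\}$ with constant $1/2$, and $v_0=0$. Put $v_{i+1}=0$ if $h_\varphi$ increases at step $i+1$. Put $v_{i+1}=e$ if only $h_\psi$ increases, and $v_{i+1}=v_i$ if neither does. If only $\varphi$ is true, then $v_i$ is eventually $0$. If only $\psi$ is true, it is eventually $e$.

List the tasks in a fixed computable order, with sets $V_n$, constants $\delta_n$ and sequences $(v_{n,i})_i$. Put $\lambda_0=1$ and $\lambda_{n+1}=\lambda_n\delta_n/8$. Define $\operatorname{Code}(Z,y)$ by
$$x_i=\sum_n\lambda_nv_{n,i}.$$

The map $(v_n)\mapsto\sum_n\lambda_nv_n$ is continuous on the compact space $\prod_nV_n$, where $Y$ and each factor carry the weak topology. So $(x_i)$ is an instance of $\mathsf{wBW}_Y$. By passing to subnets, each solution has the form $x=\sum_n\lambda_nv_n$, where $v_n\in V_n$ is a weak cluster point of $(v_{n,i})_i$.

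We recover the $v_n$ in order. Since $\sum_{l>n}\lambda_l\le2\lambda_{n+1}$,
$$\Big\|\lambda_n^{-1}\Big(x-\sum_{l<n}\lambda_lv_l\Big)-v_n\Big\|\le\delta_n/4 .$$
So $v_n$ is the unique entry of $V_n$ at distance less than $\delta_n/2$ from a vector already known. We find its position by search, and thereby learn whether $v_n=0$. This uses only $x$ and the name of $y$.

The tasks $(\varphi,\psi)$ now give a selector. The tasks $(b,\varphi)$ decide all statements "$\varphi$ is true and list $b$ is infinite". Using a fixed true $\varphi$, search for an infinite list, and output zeros in the meantime. If one is found, output $1$ and use that list to compute $Z''$. ∎

**Proof of Theorem B.**

(1) Suppose $B$ solves every $Z$-computable instance. Solving $\operatorname{Code}(Z,0)$ gives $B\gg Z'$, and in particular $B\ge_TZ$. If $Z$ computes a witness $y$, then solving $\operatorname{Code}(Z,y)$ gives $B\ge_TZ''$.

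Conversely, $Z''$ always suffices, by Lemma 6. If $Z\notin S(X)$, then every $Z$-computable instance is precompact by Lemma 5, so every $B\gg Z'$ suffices.

(2) Suppose $X\preceq Y$, and let $Z$ name an instance of $\mathsf{wBW}_X$. Apply Lemma 5 and then the functional for $X\preceq Y$. This gives a weakly null sequence $y$ in $Y$, which is a witness if the instance is not precompact. By Lemmas 7 and 6, $Z$ and any solution of $\operatorname{Code}(Z,y)$ uniformly compute a solution of the original instance.

Conversely, suppose $\mathsf{wBW}_X\le_W\mathsf{wBW}_Y$. Let $Z$ name a weakly null sequence $x$ in $X$. The reduction sends $\operatorname{Code}(Z,x)$ to an instance $z$ of $\mathsf{wBW}_Y$, and Lemma 5 sends $z$ to a weakly null sequence $y$. All these steps are uniform in $Z$.

If $x$ is a witness, then every solution of $z$, joined with $Z$, computes $Z''$. By (3) and Lemma 6, $z$ is not precompact. So $y$ is a witness, and $X\preceq Y$.

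(3) Suppose $S(X)\subseteq S(Y)$, and let $Z$ name an instance of $\mathsf{wBW}_X$. If $Z$ computes a witness $y$ in $Y$, use $\operatorname{Code}(Z,y)$ to obtain $Z''$. Otherwise $Z\notin S(X)$, so the instance is precompact, and the selector obtained from $\operatorname{Code}(Z,0)$ suffices.

Conversely, suppose $\mathsf{wBW}_X\le_c\mathsf{wBW}_Y$, and let $Z$ compute a witness $x$ in $X$. Applying the reduction to $\operatorname{Code}(Z,x)$ gives a $Z$-computable instance in $Y$ all of whose solutions, joined with $Z$, compute $Z''$. As before, this instance is not precompact. By Lemma 5, $Z\in S(Y)$.

(4) We always have $\mathbb R\preceq X$. We have $X\preceq\mathbb R$ if and only if $X$ has no witness. So part (2) gives the assertions about $\mathsf{BWT}_{\mathbb R}$.

Lemma 6 gives $\mathsf{wBW}_X\le_{sW}\mathsf J^2$. If $y$ is a computable witness, then $Z\mapsto\operatorname{Code}(Z,y)$ gives $\mathsf J^2\le_{sW}\mathsf{wBW}_X$, because the decoding does not use $Z$. If $\mathsf J^2\le_W\mathsf{wBW}_X$, then some computable instance has only solutions that compute $\emptyset''$. This instance is not precompact, so Lemma 5 gives a computable witness.

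(5) The computable sequence of Lemma 3 is not precompact, and it is relatively weakly compact by reflexivity. Apply Lemma 5 and part (4). ∎

## 6. Proof of Theorem C

The class $S(X)$ is clearly closed upward. Bounded functionals are coded by their values on $A$, subject to an arithmetical condition. So being a name of a weakly null sequence is $\Pi^1_1$. Not being norm null is arithmetical, and $\Pi^1_1$ is closed under number quantifiers. Hence $S(X)$ is $\Pi^1_1$.

For the converse, fix a $\Pi^1_1$ class $P\subseteq2^{\mathbb N}$. We build a computable space $X_P$ in which every witness computes a member of $P$, and every member of $P$ computes a witness. Then $S(X_P)$ is the upward closure of $P$, which proves the theorem.

The idea of detecting well-foundedness by Tsirelson-type norms along the branches of a tree comes from Kurka's proof that the Schur property is $\Pi^1_2$-complete [7]. We need in addition that every witness *computes* a suitable branch. The combs and the sum over $d$ below achieve this.

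### 6.1. The space

Let $I=2^{<\mathbb N}$, with the initial-segment order $\sqsubseteq$. Put $C_\tau=\{\sigma\in I:\tau\sqsubseteq\sigma\}$. By Kleene's normal form, there is a decidable relation $R$ with
$$p\notin P\iff\exists g\in\mathbb N^{\mathbb N}\ \forall s\ge1\ R(p|s,g|s).$$

Let $T$ be the set of finite chains $\emptyset=\tau_0\sqsubset\tau_1\sqsubset\dots\sqsubset\tau_r$, with $r\ge0$, such that $R(\tau_s|s,g|s)$ holds for $1\le s\le r$, where $g(i)=|\tau_{i+1}|-|\tau_i|-1$. The set $T$ is decidable and closed under truncation. Moreover,
$$p\notin P\iff\text{some infinite chain of initial segments of }p\text{ has all its truncations in }T.\tag{4}$$

An *admissible family* is a finite sequence $(E_i)$ of disjoint subsets of $I$, of one of two kinds.

* The *comb* of $\rho\in I$ consists of the sets $E_i=C_{(\rho|i)^\frown(1-\rho(i))}$ for $i<|\rho|$.
* The *ladder* of $(\tau_0,\dots,\tau_r)\in T$ consists of the sets $E_i=C_{\tau_i}\setminus C_{\tau_{i+1}}$ for $i<r$, together with $E_r=C_{\tau_r}$.

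Both kinds have the following property:
$$\text{for each }n,\text{ all the }E_i\text{ with }i\ge n\text{ lie in a single }C_\tau\text{ with }|\tau|=n.\tag{5}$$

Let $c_{00}(I)$ be the space of finitely supported real functions on $I$, with unit vectors $e_\sigma$. Write $Ex$ for the product of $x$ with the indicator function of $E$. Define
$$|x|_0=\max_\sigma|x(\sigma)|,\qquad|x|_{d+1}=\sup_{(E_i)\text{ admissible}}\ \sum_i|E_ix|_d,\qquad\|x\|=\sum_{d\ge0}2^{-d-1}|x|_d .$$
These are norms, and they are monotone in the absolute values of the coordinates. The one-set ladder $(I)$ and the disjointness of admissible families give
$$|x|_0\le|x|_d\le|x|_{d+1}\le\sum_\sigma|x(\sigma)|.\tag{6}$$

Let $X_d$ and $X_P$ be the completions of $c_{00}(I)$ under $|\cdot|_d$ and $\|\cdot\|$. The map $x\mapsto(2^{-d-1}x)_d$ embeds $X_P$ isometrically in the $\ell_1$-sum of the spaces $X_d$.

The space $X_P$ is computable, with $A$ the rational vectors in $c_{00}(I)$. Indeed, suppose $x$ is supported on strings of length at most $N$. Truncating a comb or ladder to strings of length at most $N$ does not change its nonempty intersections with the support. So each supremum above is a maximum over an effectively given finite set. The series for $\|x\|$ converges effectively by (6).

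### 6.2. Every witness computes a member of $P$

We use a standard consequence of Schur's theorem that weakly null sequences in $\ell_1$ are norm null.

**Lemma 8.** If $(z_k)$ is weakly null in an $\ell_1$-sum of Banach spaces, then
$$\lim_{N\to\infty}\ \sup_k\sum_{i\ge N}\|z_k(i)\|=0.$$

*Proof.* Otherwise there are $\varepsilon>0$, indices $k_0<k_1<\cdots$ and disjoint finite intervals $J_n$ with $\sum_{i\in J_n}\|z_{k_n}(i)\|>\varepsilon$. For $i\in J_n$, choose a functional $\phi_i$ of norm at most $1$ with $\phi_i(z_{k_n}(i))=\|z_{k_n}(i)\|$. Put $\phi_i=0$ for all other $i$. The bounded operator $z\mapsto(\phi_i(z(i)))_i$ sends $(z_{k_n})$ to a weakly null sequence in $\ell_1$ whose terms have norm greater than $\varepsilon$. This contradicts Schur's theorem. ∎

Let $Z$ compute a witness $(x_k)$ in $X_P$. After perturbing $x_k$ by at most $2^{-k}$, we may assume that each $x_k$ is a finitely supported rational vector.

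By Lemma 8, there is $d$ with $\limsup_k|x_k|_d>0$. Fix the least such $d$, and a rational $\varepsilon$ with $0<\varepsilon<\limsup_k|x_k|_d$. Define
$$W=\{\tau\in I:\exists k\ \ |C_\tau x_k|_d>\varepsilon\}.$$
This set is c.e. in $Z$ and closed under initial segments.

*The tree $W$ is infinite.* Fix $n\ge1$. If $d>0$, then (5) gives
$$|x_k|_d\le n\,|x_k|_{d-1}+\max_{|\tau|=n}|C_\tau x_k|_d ,$$
and the first term on the right tends to $0$ by the minimality of $d$. If $d=0$, the same inequality holds with first term $\max_{|\sigma|<n}|x_k(\sigma)|$, which tends to $0$ because $(x_k)$ is weakly null. In both cases $W$ contains a string of length $n$. By Kőnig's lemma, $W$ has an infinite path $p$.

*The path $p$ is computable from $Z$.* Consider the infinite comb $E_i=C_{(p|i)^\frown(1-p(i))}$. We have
$$\sum_i|E_ix|_d\le|x|_{d+1}\le2^{d+2}\|x\|.\tag{7}$$
So $x\mapsto(E_ix)_i$ extends to a bounded operator from $X_P$ into the $\ell_1$-sum of copies of $X_d$. By Lemma 8, there is $N$ such that $|E_ix_k|_d\le\varepsilon$ for all $i\ge N$ and all $k$.

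Suppose $\tau$ extends $p|N$ and is not an initial segment of $p$. Then $C_\tau\subseteq E_i$ for some $i\ge N$, so $\tau\notin W$. Thus the members of $W$ extending $p|N$ are exactly the initial segments of $p$ of length at least $N$. Enumerating them computes $p$ from $Z$.

*The path $p$ belongs to $P$.* Otherwise take an infinite chain $(\tau_i)$ along $p$ as in (4), and now put $E_i=C_{\tau_i}\setminus C_{\tau_{i+1}}$. Inequality (7) holds for this family too, and $C_{\tau_N}=\bigcup_{i\ge N}E_i$. By Lemma 8, for large $N$,
$$\sup_k|C_{\tau_N}x_k|_d\le\sup_k\sum_{i\ge N}|E_ix_k|_d\le\varepsilon .$$
This contradicts $\tau_N\in W$.

### 6.3. Every member of $P$ computes a witness

Fix $p\in P$. The vectors $e_{p|n}$ have norm $1$ and form a $p$-computable sequence. We show that this sequence is weakly null.

Let $\mathcal F_0$ consist of the subsets of $I$ with at most one element. Let $\mathcal F_{d+1}$ consist of the finite sets $F$ that are covered by some admissible family $(E_i)$ with $F\cap E_i\in\mathcal F_d$ for all $i$. By induction, each $\mathcal F_d$ is closed under subsets, and
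$$|x|_d=\max_{F\in\mathcal F_d}\ \sum_{\sigma\in F}|x(\sigma)|.\tag{8}$$

**Lemma 9.** For every $d$, each infinite set $Q\subseteq\{p|n:n\in\mathbb N\}$ has a finite subset that is not in $\mathcal F_d$.

*Proof.* This is clear for $d=0$. Assume it for $d$, and suppose that all finite subsets of an infinite $Q$ belong to $\mathcal F_{d+1}$.

Write $Q[a,b)=\{\sigma\in Q:a\le|\sigma|<b\}$. Applying the induction hypothesis to the tails of $Q$ gives an increasing function $H$ such that $H(a)>a$ and $Q[a,H(a))\notin\mathcal F_d$ for all $a$. Let $H^i$ denote its $i$-th iterate.

Fix $r\ge1$ and put $F=Q[0,H^r(0))$. Choose an admissible family $(E_i)$ showing that $F\in\mathcal F_{d+1}$. A chain meets at most one set of a comb, and $F\notin\mathcal F_d$. So the family is the ladder of some $(\tau_0,\dots,\tau_s)\in T$. Deleting those $\tau_i$ that are not initial segments of $p$ does not change the nonempty sets $F\cap E_i$. We may therefore assume that every $\tau_i$ is an initial segment of $p$.

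We show by induction on $i\le r$ that $i\le s$ and $|\tau_i|\le H^i(0)$. This holds for $i=0$. Suppose it holds for some $i<r$. The set $Q[\,|\tau_i|,H(|\tau_i|))$ is contained in $F\cap C_{\tau_i}$ and is not in $\mathcal F_d$. So it is not contained in $E_i$. Hence $i<s$ and
$$|\tau_{i+1}|<H(|\tau_i|)\le H^{i+1}(0).$$

Thus $T$ contains arbitrarily long chains along $p$ that satisfy $|\tau_i|\le H^i(0)$ for all $i$. These chains form a finitely branching tree. Kőnig's lemma and (4) give $p\notin P$, a contradiction. ∎

Let $K_d$ be the closure of $\mathcal F_d$ in the compact space $2^I$. All finite subsets of a set $G\in K_d$ belong to $\mathcal F_d$. By Lemma 9, $G$ contains only finitely many initial segments of $p$.

For $x\in c_{00}(I)$, define $\hat x\in C(K_d)$ by $\hat x(G)=\sum_{\sigma\in G}x(\sigma)$. Splitting the sets in (8) according to the sign of $x$ gives
$$\tfrac12|x|_d\le\|\hat x\|_\infty\le|x|_d .$$
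So $X_d$ embeds isomorphically in $C(K_d)$. The functions $\hat e_{p|n}$ are uniformly bounded and tend to $0$ pointwise. By the Riesz representation theorem and dominated convergence, they are weakly null. Hence $(e_{p|n})$ is weakly null in every $X_d$.

By the Hahn–Banach theorem, each bounded functional on $X_P$ has the form $\sum_d2^{-d-1}\phi_d$ on $c_{00}(I)$, where $\phi_d\in X_d^*$ and $\sup_d\|\phi_d\|<\infty$. Since $|e_{p|n}|_d=1$ for all $n$ and $d$, dominated convergence shows that $(e_{p|n})$ is weakly null in $X_P$. This completes the proof of Theorem C. ∎

## 7. Consequences

**Corollary 10.**

1. There is a computable Banach space $X$ with the following two properties. Every $B\gg\emptyset'$ solves all computable instances of $\mathsf{wBW}_X$. For every noncomputable $Z$, solving all $Z$-computable instances requires $Z''$.
2. There are infinitely many computable Banach spaces whose problems $\mathsf{wBW}_X$ are pairwise Weihrauch incomparable and lie strictly between $\mathsf{BWT}_{\mathbb R}$ and $\mathsf J^2$.
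3. There is a computable Banach space that fails the Schur property, but in which every witness computes Kleene's $\mathcal O$.

*Proof.* For (1), apply Theorems C and B(1) to the class of noncomputable sets.

For (2), take pairwise Turing incomparable $\Delta^0_2$ sets $D_n$, which exist by the Kleene–Post theorem. The cones $\{Z:Z\ge_TD_n\}$ are arithmetical and pairwise incomparable under inclusion. They are nonempty and contain no computable set. Apply Theorems C, B(3) and B(4), noting that $\le_W$ implies $\le_c$.

For (3), take $X_P$ for the $\Pi^1_1$ singleton $P=\{\mathcal O\}$. ∎
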